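# A short proof of the Brouste–Masuda theorem for stable Lévy processes observed at high frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouste and Masuda proved uniform local asymptotic normality (LAN), with a non-diagonal rate matrix, for a symmetric stable Lévy process with drift observed at high frequency. They also proved uniform asymptotic normality of a local maximum of the likelihood. We give a short, self-contained proof of the full theorem. An exact change of coordinates removes the step size from the likelihood, and a single scalar identity carries the conclusions back. The proof also weakens the sampling assumption to $\log h_n=o(n^{1/4})$.

## 1. The theorem

Let $X_t=\mu t+\sigma J_t$, where $J$ is a Lévy process with $Ee^{iuJ_1}=e^{-|u|^\beta}$. Let $\phi_\beta$ be the density of $J_1$. The parameter is
$$\theta=(\beta,\sigma,\mu)\in\Theta=(0,2)\times(0,\infty)\times\mathbb R,$$
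and we observe $X_0,X_h,\dots,X_{nh}$, where $h=h_n$. Put
$$L=\log(1/h),\qquad \tau=\sigma h^{1/\beta},\qquad \epsilon_j=\frac{X_{jh}-X_{(j-1)h}-h\mu}{\tau}.$$
Under $P_\theta$ the $\epsilon_j$ are i.i.d. with density $\phi_\beta$. The log-likelihood is
$$\ell_n(\theta)=\sum_{j=1}^n\log\big(\tau^{-1}\phi_\beta(\epsilon_j)\big).$$

As in [3], the rate matrix is a continuous function of $\theta$ of the form
$$\varphi_n(\theta)=\frac1{\sqrt n}\begin{pmatrix}\varphi_{11,n}&\varphi_{12,n}&0\\ \varphi_{21,n}&\varphi_{22,n}&0\\ 0&0&h^{1/\beta-1}\end{pmatrix}.$$
We assume that, uniformly on compact subsets of $\Theta$,
$$\varphi_{1k,n}\to\bar\varphi_{1k},\qquad \beta^{-2}L\,\varphi_{1k,n}+\sigma^{-1}\varphi_{2k,n}\to\bar\varphi_{2k}\qquad(k=1,2),\tag{1}$$
and that $\bar\varphi_{11}\bar\varphi_{22}-\bar\varphi_{12}\bar\varphi_{21}$ never vanishes. Define
$$A(\theta)=\begin{pmatrix}\bar\varphi_{11}&\bar\varphi_{12}&0\\ -\bar\varphi_{21}&-\bar\varphi_{22}&0\\ 0&0&-1/\sigma\end{pmatrix},\qquad S_\beta(y)=\begin{pmatrix}\partial_\beta\log\phi_\beta(y)\\ 1+y\,\partial_y\log\phi_\beta(y)\\ \partial_y\log\phi_\beta(y)\end{pmatrix},$$
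$$\Sigma(\beta)=\int S_\beta S_\beta^\top\phi_\beta\,dy,\qquad \mathcal I(\theta)=A(\theta)^\top\Sigma(\beta)A(\theta),\qquad \Delta_n(\theta)=\varphi_n(\theta)^\top\nabla\ell_n(\theta).$$
The matrix $A$ is continuous and invertible. The vector $S_\beta$ is centred (Section 4), its first two components are even, and its third is odd. Hence $\Sigma$ and $\mathcal I$ are exactly the block-diagonal matrices of [3].

**Theorem 1.** *Assume $L=o(n^{1/4})$. Then $\mathcal I(\theta)$ is positive definite, and the following hold under $P_\theta$, uniformly for $\theta$ in compact subsets of $\Theta$.*

*(i) We have $\Delta_n(\theta)\Rightarrow N(0,\mathcal I(\theta))$, and for every compact $K\subset\mathbb R^3$,*
$$\sup_{u\in K}\Big|\ell_n(\theta+\varphi_n(\theta)u)-\ell_n(\theta)-u^\top\Delta_n(\theta)+\tfrac12u^\top\mathcal I(\theta)u\Big|\xrightarrow{P}0 .$$

*(ii) There is an estimator $\hat\theta_n$ that is a local maximum of $\ell_n$ with probability tending to one and satisfies*
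$$\varphi_n(\theta)^{-1}(\hat\theta_n-\theta)\Rightarrow N(0,\mathcal I(\theta)^{-1}).$$

Uniform weak convergence means uniform convergence of the expectation of each bounded uniformly continuous function.

Brouste and Masuda assume $h_n\to0$ and $\liminf nh_n>0$. Then $L=O(\log n)$, so Theorem 1 contains their main theorem [3, Theorem 2.1]. Their separate result on one-step estimators is not treated here.

## 2. Previous work and what is new

**Known results.** With diagonal rates the limiting information is singular [1, 10]. Non-diagonal rates of the type (1) were introduced for fractional Gaussian noise by Brouste and Fukasawa [2].

The simplest proof of the stable result that I know is the original one [3]. It works in the coordinates $(\beta,\sigma,\mu)$ and verifies three conditions:

1. The normalized Hessian converges. This requires cancelling terms of orders $L$ and $L^2$.
2. The product $\varphi_n(\theta')^{-1}\varphi_n(\theta)$ tends to the identity on shrinking neighbourhoods.
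3. The Hessian varies little on those neighbourhoods. This requires tracking powers of $h$ and $L$ through third derivatives.

It then applies two theorems of Sweeting [13]. It takes the Hessian formulas and the concluding argument from [10], and the density estimates from DuMouchel [6]. Later extensions to stochastic differential equations [4, 8, 11] keep the same kind of rate matrices. Likelihood theory for a fixed i.i.d. stable law is in [6, 12].

**What is new.** We show that the entire theorem, including both kinds of uniformity, reduces exactly to a statement in which $h$ does not occur.

- No entry of the Hessian is computed, and rate matrices at different points are never compared. The nonlinear effect of $h$ is contained in the scalar identity (5).
- Neither Sweeting's theorems nor any other result on likelihood asymptotics is used. The density estimates quoted in [3] are proved in Section 5.
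- The proof gives an explicit rule for choosing the local maximum from the data. It also gives the weaker condition $L=o(n^{1/4})$, which Section 6 shows to be sharp for this estimator.

Besides textbook analysis and probability, we use only the Dvoretzky–Kiefer–Wolfowitz inequality [9]: the empirical distribution function $\mathbb F_n$ of $n$ i.i.d. variables with distribution function $F$ satisfies $P(\|\mathbb F_n-F\|_\infty>x)\le2e^{-2nx^2}$.

**Borrowed ideas.** For Gaussian noises, self-similarity is used in [2] to connect high-frequency and large-sample asymptotics. Fukasawa and Takabatake [7] absorb the step size into the scale and use the delta method to study a Whittle estimator; this is the closest precedent for Section 3. The local argument in Section 4 is of Cramér's type [5], and localization by Kolmogorov distance goes back to Wolfowitz [14]. The Fourier proof of nonsingularity is as in [6, 12]. The contour rotation in Section 5 is classical [15].

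## 3. Removing the step size

### New coordinates

Fix $n$ and $\theta$. Give each $\theta'=(\beta',\sigma',\mu')\in\Theta$ the coordinates
$$v=\Big(\beta'-\beta,\ \log\frac{\tau}{\tau'},\ \frac{h(\mu-\mu')}{\tau}\Big),\qquad \tau'=\sigma'h^{1/\beta'}.$$
The map $\theta'\mapsto v$ is a diffeomorphism of $\Theta$ onto $V_\beta=(-\beta,2-\beta)\times\mathbb R^2$, and it sends $\theta$ to $0$. The residuals at $\theta'$ are $e^{v_2}(\epsilon_j+v_3)$. Put
$$p_{\beta,v}(y)=e^{v_2}\phi_{\beta+v_1}\big(e^{v_2}(y+v_3)\big),\qquad M_n(v)=\frac1n\sum_{j=1}^n\log p_{\beta,v}(\epsilon_j).$$
Then, exactly,
$$\ell_n(\theta')-\ell_n(\theta)=n\big(M_n(v)-M_n(0)\big).\tag{2}$$
The law of the random function $M_n$ under $P_\theta$ does not depend on $h$, $\sigma$ or $\mu$.

The Jacobian of $\theta'\mapsto v$ at $\theta$ is
$$G_n=\begin{pmatrix}1&0&0\\ -L/\beta^2&-1/\sigma&0\\ 0&0&-h/\tau\end{pmatrix}.$$
So assumption (1) says precisely that
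$$A_n:=\sqrt n\,G_n\varphi_n\to A\quad\text{uniformly on compact sets.}\tag{3}$$
In particular, $\varphi_n$ is invertible on each compact set for large $n$.

Let $w=G_n(\theta'-\theta)$ be the linearization of $v$. Then $w_1=v_1$ and $w_3=v_3$. With $r=\log(\sigma'/\sigma)$,
$$v_2=-r-\frac{Lv_1}{\beta\beta'},\qquad w_2=1-\frac{\sigma'}{\sigma}-\frac{Lv_1}{\beta^2}.\tag{4}$$
Subtracting gives
$$\boxed{\,v_2-w_2=(e^r-1-r)+\frac{Lv_1^2}{\beta^2\beta'}\,}\tag{5}$$

**Lemma 2.** *Assume $L=o(n^{1/4})$ and fix $c>0$. Then $\sqrt n\,(v-w)\to0$ uniformly over $\theta$ in a compact set and over all $\theta'$ with $\min(|v|,|w|)\le c/\sqrt n$. For large $n$, every $\theta'\in\mathbb R^3$ with $|w|\le c/\sqrt n$ lies in $\Theta$.*

*Proof.* Either bound gives $\beta'-\beta=O(n^{-1/2})$. The corresponding formula in (4) then gives $\sigma'/\sigma=1+O((1+|L|)/\sqrt n)$. This proves the last claim. By (5), it also gives $\sqrt n\,(v_2-w_2)=O((1+L^2)/\sqrt n)\to0$. ∎

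### The statement without $h$

Let $F_{\beta,v}$ be the distribution function of $p_{\beta,v}$, and let $\mathbb F_n$ be the empirical distribution function of the $\epsilon_j$. The next proposition is proved in Section 4.

**Proposition 3.** *The matrix $\Sigma(\beta)$ is continuous in $\beta$ and positive definite. Let $\beta=\beta_n\to\beta_*\in(0,2)$, put $\Sigma_*=\Sigma(\beta_*)$, and let $\epsilon_1,\dots,\epsilon_n$ be i.i.d. with density $\phi_\beta$. Then:*

*(a) $Z_n:=\sqrt n\,\nabla M_n(0)\Rightarrow N(0,\Sigma_*)$.*

*(b) For every $c>0$,*
$$\sup_{|z|\le c}\Big|n\big(M_n(z/\sqrt n)-M_n(0)\big)-z^\top Z_n+\tfrac12z^\top\Sigma_*z\Big|\xrightarrow{P}0 .$$

*(c) With probability tending to one, $M_n$ has exactly one critical point $\hat v\in V_\beta$ with $\|\mathbb F_n-F_{\beta,\hat v}\|_\infty\le n^{-1/4}$, and this point is a strict local maximum. Moreover, $\sqrt n\,\hat v=\Sigma_*^{-1}Z_n+o_P(1)$.*

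### Proof of Theorem 1

By Proposition 3, $\mathcal I=A^\top\Sigma A$ is continuous and positive definite. It suffices to prove the limit statements under $P_{\theta_n}$ for an arbitrary sequence $\theta=\theta_n\to\theta_*\in\Theta$, with $\mathcal I(\theta_*)$ in the limits. Indeed, a failure of uniformity on a compact set would persist along a convergent subsequence of parameters. By (3), $A_n\to A_*:=A(\theta_*)$ along the sequence.

**(i)** By (2) and the chain rule, $\Delta_n=A_n^\top Z_n\Rightarrow N(0,\mathcal I(\theta_*))$. For $\theta'=\theta+\varphi_nu$ we have $\sqrt n\,w=A_nu$. Lemma 2 therefore gives $\sqrt n\,v=A_nu+o(1)$, uniformly in $u\in K$. By (2), Proposition 3(b) and the tightness of $Z_n$,
$$\ell_n(\theta+\varphi_nu)-\ell_n(\theta)=u^\top A_n^\top Z_n-\tfrac12u^\top A_*^\top\Sigma_*A_*u+o_P(1),$$
uniformly in $u\in K$. This is (i).

**(ii)** Let $D_n(\theta')$ be the supremum distance between the empirical distribution function of the observed increments and their distribution function under $\theta'$. Consider the conditions
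$$\nabla\ell_n(\theta')=0,\qquad D_n(\theta')\le n^{-1/4}.\tag{6}$$
Define $\hat\theta_n$ to be the solution of (6) if there is exactly one, and $(1,1,0)$ otherwise.

This rule uses only the data and $h$, and it is measurable. Indeed, $\nabla\ell_n$ and $D_n$ are jointly continuous in the data and $\theta'$. The set of samples with a solution in a given compact set, and the set with two distinct solutions, are thus projections of $\sigma$-compact sets, and so are Borel.

An increasing affine change of variable gives $D_n(\theta')=\|\mathbb F_n-F_{\beta,v}\|_\infty$. Diffeomorphisms preserve critical points and local maxima. So by (2) and Proposition 3(c), with probability tending to one, $\hat\theta_n$ is a strict local maximum of $\ell_n$ and has coordinates $\hat v$. Put $\hat w=G_n(\hat\theta_n-\theta)$. Since $\sqrt n\,\hat v$ is tight, Lemma 2 gives
$$\varphi_n^{-1}(\hat\theta_n-\theta)=A_n^{-1}\sqrt n\,\hat w=A_*^{-1}\Sigma_*^{-1}Z_n+o_P(1)\Rightarrow N(0,\mathcal I(\theta_*)^{-1}).\qquad∎$$

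## 4. Proof of Proposition 3

Write $\Lambda(y)=\log(e+|y|)$. We use one estimate, proved in Section 5.

**Lemma 4.** *The function $\phi_\beta(y)$ is smooth in $(\beta,y)$. For $\beta$ in a compact subset of $(0,2)$, all real $y$, and $k+l\le3$,*
$$0<\phi_\beta(y)\le C(1+|y|)^{-1-\beta},\qquad (1+|y|)^l\,|\partial_y^l\partial_\beta^k\phi_\beta(y)|\le C\Lambda(y)^k\phi_\beta(y).$$

**Step 1: regularity.** Put $x=e^{v_2}(y+v_3)$. For small $v$, the quantities $1+|x|$ and $1+|y|$ are comparable. By the chain rule, $\partial_v^\alpha p_{\beta,v}(y)$ is a linear combination, with bounded coefficients, of terms
$$x^m\,\partial_x^l\partial_\beta^k\phi_{\beta+v_1}(x),\qquad m\le l,\quad k+l\le|\alpha|.$$
Hence, for $\beta$ in a compact set, Lemma 4 gives $C,\delta>0$ such that for $|v|\le\delta$ and $1\le|\alpha|\le3$,
$$p_{\beta,v}(y)\le C(1+|y|)^{-1-\delta},\qquad \frac{|\partial_v^\alpha p_{\beta,v}(y)|}{p_{\beta,v}(y)}+|\partial_v^\alpha\log p_{\beta,v}(y)|\le C\Lambda(y)^{|\alpha|}.\tag{7}$$
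For the logarithm we used that its derivatives are polynomials in the ratios $\partial_v^\alpha p/p$.

Every power of $\Lambda$ is integrable against $(1+|y|)^{-1-\delta}$. Thus $\Sigma$ is continuous, by dominated convergence, and we may differentiate $\int p_{\beta,v}\,dy=1$ twice under the integral sign. Since $\nabla_v\log p_{\beta,v}|_{v=0}=S_\beta$, this gives
$$ES_\beta(\epsilon_1)=0,\qquad E\nabla^2M_n(0)=-\Sigma(\beta).\tag{8}$$

**Step 2: nonsingularity.** For $t>0$,
$$\int e^{ity}p_{\beta,v}(y)\,dy=\exp\big(-itv_3-(e^{-v_2}t)^{\beta+v_1}\big).\tag{9}$$
If $a^\top\Sigma(\beta)a=0$ for some $a\in\mathbb R^3$, then $a^\top S_\beta=0$ almost everywhere. Differentiating (9) at $v=0$ in the direction $a$ gives
$$-a_1t^\beta\log t+a_2\beta t^\beta-ia_3t=0\qquad(t>0).$$
Taking $t=1$ gives $a_2=a_3=0$. Then $a_1=0$ as well.

**Step 3: proof of (a) and (b).** By (7) and (8), $Z_n=n^{-1/2}\sum_jS_\beta(\epsilon_j)$ has centred i.i.d. summands with bounded third moments. Their covariance tends to $\Sigma_*$, so Lyapunov's central limit theorem gives (a).

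By (7), (8) and Chebyshev's inequality, $\nabla^2M_n(0)\to-\Sigma_*$ in probability. On $|v|\le\delta$, the third derivatives of $M_n$ are bounded by $Cn^{-1}\sum_j\Lambda(\epsilon_j)^3=O_P(1)$. Therefore, for every deterministic sequence $\rho_n\to0$,
$$\sup_{|v|\le\rho_n}\|\nabla^2M_n(v)+\Sigma_*\|\xrightarrow{P}0.\tag{10}$$
Taylor's formula and (10), with $\rho_n=c/\sqrt n$, give (b).

**Step 4: proof of (c).** Now take
$$\rho_n=n^{-1/4}+\sup\big\{|v|:\ v\in V_\beta,\ \|F_{\beta,v}-F_{\beta,0}\|_\infty\le2n^{-1/4}\big\}.$$
To see that $\rho_n\to0$, choose any $v=v^{(n)}$ satisfying the condition in braces. Then $F_{\beta,v}\Rightarrow F_{\beta_*,0}$. Taking moduli in (9) gives
$$(\beta+v_1)(\log t-v_2)\to\beta_*\log t\qquad(t>0).$$
The values $t=1$ and $t=e$ show that $v_1\to0$ and $v_2\to0$. The median $-v_3$ of $F_{\beta,v}$ tends to the unique median $0$ of the limit. Hence $\rho_n\to0$.

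Let $2\kappa>0$ be the least eigenvalue of $\Sigma_*$. By (10) and (a), with probability tending to one, all eigenvalues of $\nabla^2M_n$ are at most $-\kappa$ on the ball $|v|\le\rho_n$, and $|Z_n|<\kappa\sqrt n\,\rho_n/2$. On this event $M_n$ is strictly concave on the ball, and on its boundary
$$M_n(v)-M_n(0)\le\rho_n|Z_n|/\sqrt n-\kappa\rho_n^2/2<0.$$
So the ball contains exactly one critical point $\hat v$, which is an interior strict maximum. Furthermore,
$$0=\sqrt n\,\nabla M_n(\hat v)=Z_n+\Big(\int_0^1\nabla^2M_n(s\hat v)\,ds\Big)\sqrt n\,\hat v .$$
By (10), $\sqrt n\,\hat v=\Sigma_*^{-1}Z_n+o_P(1)$.

The Dvoretzky–Kiefer–Wolfowitz inequality gives $\|\mathbb F_n-F_{\beta,0}\|_\infty=O_P(n^{-1/2})$. So, with probability tending to one, every $v$ with $\|\mathbb F_n-F_{\beta,v}\|_\infty\le n^{-1/4}$ lies in the ball, by the definition of $\rho_n$. The point $\hat v$ satisfies this inequality with probability tending to one, because (7) gives
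$$\|F_{\beta,\hat v}-F_{\beta,0}\|_\infty\le\int|p_{\beta,\hat v}-p_{\beta,0}|\,dy\le C|\hat v|=O_P(n^{-1/2}).\qquad∎$$

## 5. Proof of Lemma 4

All constants are uniform for $\beta$ in a compact subset of $(0,2)$. Fourier inversion gives
$$\pi\phi_\beta(y)=\operatorname{Re}\int_0^\infty e^{iyt-t^\beta}\,dt .$$
Thus $\phi_\beta(y)$ is even in $y$, and differentiation under the integral shows that it is jointly smooth.

Let $y\ge1$. Substitute $z=yt$ and rotate the path to the ray $\gamma=e^{i\pi/4}(0,\infty)$. The rotation is valid because, in the sector swept out, $|e^{iz}|\le1$ and $\operatorname{Re}z^\beta\ge|z|^\beta\cos(\pi\beta/4)$, where the cosine is positive. We obtain
$$\pi y\,\phi_\beta(y)=\operatorname{Re}\int_\gamma e^{iz}e^{-q}\,dz,\qquad q=(z/y)^\beta.\tag{11}$$
On $\gamma$ we have $|e^{iz}|=e^{-|z|/\sqrt2}$ and $\operatorname{Re}q\ge0$.

*Size.* Use $|e^{-q}-1+q|\le|q|^2/2$ and the gamma integral
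$$\int_\gamma e^{iz}z^s\,dz=e^{i\pi(1+s)/2}\,\Gamma(1+s)\qquad(s\ge0).$$
The value at $s=0$ is purely imaginary, so (11) becomes
$$\pi y\,\phi_\beta(y)=\Gamma(1+\beta)\sin(\pi\beta/2)\,y^{-\beta}+O(y^{-2\beta}).$$
In particular, $\phi_\beta(y)>0$ for large $|y|$. Hence $\phi_\beta*\phi_\beta$ is positive everywhere. By stability this convolution is a rescaling of $\phi_\beta$, so $\phi_\beta$ is positive everywhere. Continuity and compactness now give
$$C^{-1}(1+|y|)^{-1-\beta}\le\phi_\beta(y)\le C(1+|y|)^{-1-\beta}\qquad(y\in\mathbb R).\tag{12}$$

*Derivatives.* Put $T=y\partial_y$. Then
$$Tq=-\beta q,\qquad \partial_\beta q=q\log(z/y),\qquad T\log(z/y)=-1.$$
So for $1\le k+l\le3$, the derivative $T^l\partial_\beta^ke^{-q}$ is $qe^{-q}$ times a polynomial in $\beta$, $q$ and $\log(z/y)$. This polynomial has degree at most $2$ in $q$ and at most $k$ in the logarithm. Therefore, for $y\ge1$ and $z\in\gamma$,
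$$|T^l\partial_\beta^ke^{-q}|\le Cy^{-\beta}\Lambda(y)^k\,(1+|z|)^6(1+|\log z|)^3 .$$
The right side is integrable against $e^{-|z|/\sqrt2}$. We may thus differentiate (11) under the integral to get
$$|T^l\partial_\beta^k(y\phi_\beta(y))|\le Cy^{-\beta}\Lambda(y)^k .$$
By (12), this also holds for $k=l=0$.

Finally, $y^{l+1}\partial_y^l\phi=(T-1)\cdots(T-l)(y\phi)$. Together with the lower bound in (12) and evenness, this proves the derivative estimate for $|y|\ge1$. For $|y|\le1$ it follows from smoothness and positivity. ∎

The proof of Theorem 1 is now complete.

## 6. Sharpness of the sampling condition

**Proposition 5.** *Let $h_n\le1$, let $\varphi_n$ be as in Section 1, and define $\hat\theta_n$ by (6). If the weak convergence in Theorem 1(ii) holds at even one $\theta$, then $L=o(n^{1/4})$.*

*Proof.* Let $\hat v,\hat w,\hat r$ be the values of $v,w,r$ at $\hat\theta_n$. Identity (2) and Proposition 3 hold for any step sizes, so $\sqrt n\,\hat v\Rightarrow N(0,\Sigma(\beta)^{-1})$. By hypothesis, $\sqrt n\,\hat w=A_n\varphi_n^{-1}(\hat\theta_n-\theta)$ has the same limit.

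Since $L\ge0$, both terms on the right of (5) are nonnegative. Thus $\arctan(\sqrt n\,\hat v_2)-\arctan(\sqrt n\,\hat w_2)$ is nonnegative, and its mean tends to zero. By tightness, $\sqrt n\,(\hat v_2-\hat w_2)\to0$ in probability.

By (5), $\sqrt n\,(e^{\hat r}-1-\hat r)\to0$ in probability, and so $n^{1/4}\hat r\to0$ in probability. The first formula in (4) then gives
$$(n^{-1/4}L)\,\sqrt n\,\hat v_1\xrightarrow{P}0 .$$
Since $\sqrt n\,\hat v_1$ has a nondegenerate normal limit, $n^{-1/4}L\to0$. ∎

## References

1. Y. Aït-Sahalia and J. Jacod, Fisher's information for discretely sampled Lévy processes, *Econometrica* 76 (2008), 727–761.
2. A. Brouste and M. Fukasawa, Local asymptotic normality property for fractional Gaussian noise under high-frequency observations, *Ann. Statist.* 46 (2018); arXiv:1610.03694.
3. A. Brouste and H. Masuda, Efficient estimation of stable Lévy process with symmetric jumps, *Stat. Inference Stoch. Process.* 21 (2018); arXiv:1805.08926. Theorem numbers refer to the arXiv version.
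4. E. Clément and A. Gloter, Joint estimation for SDE driven by locally stable Lévy processes, *Electron. J. Stat.* 14 (2020).
5. H. Cramér, *Mathematical Methods of Statistics*, Princeton University Press, 1946.
6. W. H. DuMouchel, On the asymptotic normality of the maximum-likelihood estimate when sampling from a stable distribution, *Ann. Statist.* 1 (1973), 948–957.
7. M. Fukasawa and T. Takabatake, Asymptotically efficient estimators for self-similar stationary Gaussian noises under high frequency observations, *Bernoulli* 25 (2019); arXiv:1611.07276.
8. E. Kawamo and H. Masuda, Asymptotic inference for skewed stable Ornstein–Uhlenbeck process, arXiv:2601.19071 (2026).
9. P. Massart, The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality, *Ann. Probab.* 18 (1990), 1269–1283.
10. H. Masuda, Parametric estimation of Lévy processes, in *Lévy Matters IV*, Springer, 2015; arXiv:1409.0292.
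11. H. Masuda, Optimal stable Ornstein–Uhlenbeck regression, arXiv:2006.04630.
12. M. Matsui, Asymptotics of maximum likelihood estimation for stable law with continuous parameterization, arXiv:1901.09303.
13. T. J. Sweeting, Uniform asymptotic normality of the maximum likelihood estimator, *Ann. Statist.* 8 (1980), 1375–1381.
14. J. Wolfowitz, The minimum distance method, *Ann. Math. Statist.* 28 (1957), 75–88.
15. V. M. Zolotarev, *One-Dimensional Stable Distributions*, American Mathematical Society, 1986.
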